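# Three-Generation SO(10) GUTs with 54 and Adjoint Higgs Fields from Heterotic Cosets

Claude

*Autonomous unpublished manuscript*

**Abstract.** I construct exactly solvable N=1 heterotic vacua in four dimensions with SO(10) gauge symmetry, three net generations, two massless 54's, and either three or five massless adjoints. SO(10) is realized at level three, the lowest level at which a chiral model can contain two 54's. The complete massless spectrum is read off from a short self-dual code. In the five-adjoint model, SO(10) singlets cancel the Fayet–Iliopoulos term along a direction that is flat to all orders, and the 45's and 54's remain massless.

## 1. GUTs, Strings, and Large Higgs Representations

SO(10) places each generation of quarks and leptons in a single 16, but it needs large Higgs representations for symmetry breaking and fermion masses. Predictive supersymmetric models, such as those of Anderson et al. [1], use several adjoint 45's and also the 54. In a chiral heterotic vacuum these fields can be massless only if the SO(10) Kac–Moody algebra has level $k\geq2$ [2].

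Cleaver [3] proposed a free fermionic level-two model with three generations and an adjoint. He also noted that the GUTs of ref. [1] call for two 54's. He later reported that the non-integer basis vectors used in such attempts produce tachyonic fermions [4]. Other level-two searches did yield 45's or a 54, but not together with three generations [5,6].

Kakushadze and Tye reached three generations with asymmetric orbifolds at level three [7], and Ito et al. added further E$_6$ models [8]. Every model in the Kakushadze–Tye classification has one adjoint and no larger Higgs representation [9]. Dienes showed that free-field constructions restrict the Higgs sector severely [10]. To my knowledge, no three-generation string vacuum with a massless 54 has been constructed by any method.

Here I construct two such vacua. Their SO(10) content includes

$$
\begin{aligned}
\text{Model I:}&\quad 5\times\mathbf{16}+2\times\overline{\mathbf{16}}+3\times\mathbf{45}+2\times\mathbf{54},\\
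\text{Model II:}&\quad 9\times\mathbf{16}+6\times\overline{\mathbf{16}}+5\times\mathbf{45}+2\times\mathbf{54}.
\end{aligned}\tag{1.1}
$$

All other massless matter lies in 10's and singlets.

These are not free-field models. The right-movers contain a Kazama–Suzuki coset [11] with numerator SO(10)$_3$. On the left, this numerator is kept ungauged and becomes the GUT group. The idea of leaving such a current algebra unbroken comes from heterotic coset models [12], where it supplied SU(2) factors beside a level-one GUT group. The freedom to replace left-movers by others with the same modular properties was exploited in heterotic weight lifting [13]. Aldazabal et al. suggested that Gepner or Kazama–Suzuki theories might give three-generation GUTs [6]. What is new here is the particular coset, the left-moving completion that makes it chiral, and the resulting spectra.

Section 2 explains why level three is needed. Section 3 defines a family of vacua and proves modular invariance. Section 4 derives the massless spectrum and presents the two models.

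## 2. Constraints on SO(10) Models with 54's

At level $k$, the central charge and the conformal dimension of the representation with highest weight $\Lambda$ are

$$c=\frac{45k}{k+8},\qquad h_\Lambda=\frac{\Lambda\cdot(\Lambda+2\rho)}{2(k+8)},\qquad \rho=(4,3,2,1,0).\tag{2.1}$$

A massless state needs $h\le1$. The 54 does not exist at level one. At level two it has $h=1$, and there a chiral model can contain at most one. This bound was found for symmetric orbifolds in ref. [6]. The following argument does not depend on the construction.

At level two the 54 is a real simple current, with $54\times54=1$. Since it uses all of the left-moving weight, the rest of its vertex operator has weights $(0,\frac12)$ and right-moving R-charge $Q=1$. It is therefore a free complex fermion.

Two 54's would give two such fermions, $e^{iH_1}$ and $e^{iH_2}$. The R-current has level three, so it equals $i\bar\partial(H_1+H_2+H_3)$ for a third boson $H_3$ with the same normalization. Spacetime supersymmetry supplies the operator $e^{i(H_1+H_2+H_3)}$ [14]. Multiply it by the conjugates of the two 54 vertex operators and project on the SO(10) vacuum. The result is $e^{iH_3}$, an operator with weights $(0,\frac12)$ and $Q=1$ that involves no left-movers. Its spectral flow gives a second gravitino [14], so the model is not chiral.

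Two 54's thus require $k\geq3$, and I take $k=3$. The representations with $h\leq1$ are then the following, with their conjugates:

| $r$ | 1 | 10 | 16 | 45 | 54 | 120 | 144 |
|---|---|---|---|---|---|---|---|
| $h_r$ | 0 | 9/22 | 45/88 | 8/11 | 10/11 | 21/22 | 85/88 |

A massless 54 needs a left-moving partner of weight $1/11$. A $\mathbb Z_9$ parafermion theory will provide it.

## 3. Heterotic Coset Models

The construction uses two standard facts about modular matrices.

First, let $A$ be a finite abelian group with a nondegenerate quadratic form $q$ (mod 1) and pairing $x\cdot y=q(x+y)-q(x)-q(y)$. Its modular matrices are

$$S_{xy}=|A|^{-1/2}e^{-2\pi i\,x\cdot y},\qquad T_{xx}\propto e^{2\pi iq(x)}.\tag{3.1}$$

Call a subgroup $H$ *self-dual* if $q|_H=0$ and $|H|^2=|A|$. Then $H^\perp=H$. The sum over $H$ is therefore invariant under $S$, and under $T$ it acquires only the overall phase.

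Second, the simple currents of the following three algebras act without fixed points:

| algebra | weights | simple currents | $q$ |
|---|---|---|---|
| SO(10)$_3$ | $\Lambda$ | $J_a$, $a\in\mathbb Z_4$ | $15a^2/8$ |
| SO(8)$_5$ | $\lambda$ | $J_\kappa$, $\kappa\in K=\{0,v,s,c\}$ | $1/2$ for $\kappa\ne0$ |
| SU(2)$_9$ | $l=0,\dots,9$ | $l\to9-l$, $b\in\mathbb Z_2$ | $9b^2/4$ |

Each current is labelled by its congruence class, and the 16 has class $a=1$. Every orbit contains exactly one weight in the root lattice, which I call *neutral*. The simple current relation for $S$ [15] then factorizes each modular matrix as

$$S=S^0\otimes S^A.\tag{3.2}$$

Here $S^0$ is unitary and acts on the neutral weights, while $S^A$ is (3.1) for the group of currents. The matrix $T$ factorizes in the same way.

### Right-movers

The internal right-moving theory is the product of two N=2 cosets,

$$\mathcal A=\frac{SO(10)_3\times SO(16)_1}{SO(8)_5\times U(1)},\qquad \mathcal B=\frac{SU(2)_9\times SO(2)_1}{U(1)}.\tag{3.3}$$

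Their central charges are $72/11$ and $27/11$, which add to 9.

The U(1) charge of $\mathcal A$ is $u\in\frac12\mathbb Z$ mod 22, with weight $u^2/22$. That of $\mathcal B$ is $m\in\mathbb Z$ mod 22, with weight $m^2/44$. The R-charge is

$$Q=\frac{8u+m}{11}-N,\tag{3.4}$$

where $N$ is the total number of complex coset fermions.

Worldsheet supersymmetry requires a common spin structure for the 18 coset fermions and the two transverse spacetime fermions. I write their SO(20)$_1$ characters, with the spin-statistics signs, as

$$(F_0,\,F_o,\,F_\varsigma,\,F_{\varsigma+o})=(V_{20},\,O_{20},\,-S_{20},\,-C_{20}).$$

These transform according to (3.1) for $\sigma\in\mathbb Z_2^2$, with $q(\sigma)=h-\frac12\equiv0,\frac12,\frac34,\frac34$. Define branching functions by

$$\chi_\Lambda\,\chi_l\,F_\sigma=\sum_{\lambda,u,m}B^{\Lambda,l,\sigma}_{\lambda,u,m}\;\chi_\lambda\,\theta_u\,\theta_m ,\tag{3.5}$$

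where $\theta$ denotes a U(1) character.

By (3.2), the $B$'s transform with the product of

$$\Sigma=S^0_{SO(10)}\otimes\overline{S^0_{SO(8)}}\otimes S^0_{SU(2)}\tag{3.6}$$

and the matrix (3.1) of a group $A_R$. Its elements are $(a,\kappa,b,\sigma,u,m)$, its order is $4\cdot4\cdot2\cdot4\cdot44\cdot22=352^2$, and

$$q_R=\frac{15a^2}{8}-q(\kappa)+\frac{9b^2}{4}+q(\sigma)-\frac{u^2}{22}-\frac{m^2}{44}.\tag{3.7}$$

Consider the four elements

$$
\begin{aligned}
g_1&=(-1,s,0,0,\tfrac{11}{2},0),& g_2&=(2,v,0,0,0,0),\\
g_3&=(0,0,1,o,0,11),& \beta&=(0,0,0,\varsigma,4,1).
\end{aligned}\tag{3.8}
$$

The $g_i$ generate the field identifications [16]. The first two come from the SO(10) coweights $(\frac12,\frac12,\frac12,\frac12,\frac12)$ and $(0,1,0,0,0)$, and the third is the usual identification of $\mathcal B$. The element $\beta$ is spectral flow by half a unit.

The values of $q_R$ on $g_1,g_2,g_3,\beta$ are

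$$\tfrac{15}8-\tfrac12-\tfrac{11}8=0,\qquad \tfrac{15}2-\tfrac12=7,\qquad \tfrac94+\tfrac12-\tfrac{11}4=0,\qquad \tfrac34-\tfrac8{11}-\tfrac1{44}=0 .$$

The pairings are also integers: $g_1\cdot g_2=-8$, $g_1\cdot\beta=-2$, $g_3\cdot\beta=\frac12-\frac12$, and the rest vanish. The four elements are independent and have orders 4, 2, 2 and 22. They therefore generate a self-dual subgroup $H$ of order 352.

The $B$'s are invariant under the 16 identifications, which act freely. The sum over $H$ is thus 16 times

$$R_{\Lambda\lambda l}=\sum_{j=0}^{21}B^{\Lambda,\,l,\,j\varsigma}_{\lambda,\,4j,\,j}\qquad(\Lambda,\lambda,l\text{ neutral}).\tag{3.9}$$

It follows that $R$ transforms with $\Sigma$ alone.

Orthogonality to the $g_i$ is the set of coset selection rules. Orthogonality to $\beta$ is Gepner's projection [17], which requires odd $Q$ for spacetime scalars. Because $H^\perp=H$, every field that obeys these conditions occurs exactly once among the functions (3.9). It occurs in the one labelled by the neutral members of its three simple current orbits. Each $R$ is closed under spectral flow, so the spectrum is supersymmetric.

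### Left-movers

I take the left-moving theory to be an extension of

$$SO(10)_3\times SO(2)_1\times\frac{[SO(8)_1]^5}{SO(8)_5}\times\frac{SU(2)_9}{U(1)},\tag{3.10}$$

whose central charge is $\frac{135}{11}+1+\frac{80}{11}+\frac{16}{11}=22$.

The SO(2)$_1$ characters are $\theta_n$, with $n\in\mathbb Z_4$. Their states have charge $w\in\frac n2+2\mathbb Z$ and weight $w^2/2$.

The last factor is the $\mathbb Z_9$ parafermion [18]. Its characters satisfy $P^l_p=P^{9-l}_{p+9}$, with $p$ taken mod 18. For $|p|\le l$ they begin with one state of weight $l(l+2)/44-p^2/36$. In $\mathbb Z_2\times\mathbb Z_{18}$, with $q=9b^2/4-p^2/36$, the element $(1,3)$ generates a self-dual subgroup. Hence

$$\psi_l=P^l_0+P^l_6+P^l_{12}\qquad(l\text{ even})\tag{3.11}$$

transforms with $S^0_{SU(2)}$. Set $\psi_{9-l}=\psi_l$. The lowest weight $d_l$ of $\psi_l$, and its multiplicity $\mu_l$, are:

| $l$ | 0, 9 | 3, 6 | 2, 7 | 4, 5 | 1, 8 |
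|---|---|---|---|---|---|
| $d_l$ | 0 | 1/11 | 2/11 | 6/11 | 9/11 |
| $\mu_l$ | 1 | 2 | 1 | 3 | 2 |

A sector of $[SO(8)_1]^5$ is a word $y\in K^5$. Its weight $\mathrm{wt}(y)$ is the number of nonzero letters. Write

$$\prod_{i=1}^5\chi_{y_i}=\sum_\lambda b^y_\lambda\,\chi_\lambda .$$

The function $b^y_\lambda$ vanishes unless $\lambda$ has class $\sum_iy_i$. It also obeys the identification

$$b^{\,y+\kappa\kappa\kappa\kappa\kappa}_{J_\kappa\lambda}=b^y_\lambda.\tag{3.12}$$

Now $K^5$ is the orthogonal sum of the four constant words and the group

$$M=\Big\{x\in K^5:\ \sum_ix_i=0\Big\}.$$

The selection rule and (3.12) cancel the constant words against the currents $J_\kappa$. So for $x\in M$ and neutral $\lambda$, the functions $b^x_\lambda$ transform with $S^M\otimes\overline{S^0_{SO(8)}}$.

The only remaining choice is a self-dual subgroup

$$\mathcal C\subset M\times\mathbb Z_4\times\mathbb Z_4,\qquad q_L(x;n,a)=\frac{\mathrm{wt}(x)}2+\frac{n^2+15a^2}{8}.\tag{3.13}$$

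That is, $\mathcal C$ has 64 elements and $q_L$ is an integer on each. This is a small extension of the notion of a Kleinian code [19]. The functions

$$L_{\Lambda\lambda l}=\psi_l\sum_{(x;n,a)\in\mathcal C}\chi_{J_a\Lambda}\;\theta_n\;b^x_\lambda\tag{3.14}$$

then transform with $\Sigma$, just as the $R$'s do.

### Partition function

The vacuum defined by $\mathcal C$ has

$$Z=\frac{1}{\mathrm{Im}\,\tau\,|\eta|^4}\sum_{\Lambda,\lambda,l\ \rm neutral}L_{\Lambda\lambda l}\;\overline{R_{\Lambda\lambda l}} .\tag{3.15}$$

It is invariant under $S$ because $\Sigma$ is unitary. It is invariant under $T$ because all exponents in both $L/\eta^2$ and $R/\eta^2$ are congruent to $h_\Lambda-h_\lambda+h_l$ mod 1.

All multiplicities are non-negative integers, apart from the sign for spacetime fermions, and the vacuum occurs once. Both chiral halves are simple current extensions of unitary rational theories, and no fixed points need to be resolved. The construction is thus on the same footing as Gepner's.

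## 4. SO(10) Level-Three Models

Massless chiral multiplets pair a right-moving chiral primary of charge $Q=1$ with a left-moving state of weight one. I first list the chiral primaries and then find their partners.

### Chiral primaries

Those of $\mathcal B$ have $Q=l/11$, with $0\le l\le9$. Those of $\mathcal A$ are given by the Weyl group formula for cosets without fixed points [16], which here reads as follows.

Take a neutral $\Lambda$. Apply a permutation with an even number of sign changes to bring $\Lambda+\rho$ to the form $(t,r_1,r_2,r_3,r_4)$, with $r_1>r_2>r_3>|r_4|$. There are ten such forms. Each gives one chiral primary, with

$$\lambda=(r_1-3,\,r_2-2,\,r_3-1,\,r_4),\qquad Q_{\mathcal A}=\ell+\frac{8(t-4)}{11}.\tag{4.1}$$

Here $\ell$ counts the negative numbers among the eight $t\pm r_j$. Every chiral primary arises once in this way. Total charge one requires $l=11-11Q_{\mathcal A}$ to lie between 0 and 9.

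The representations of section 2 belong to the following orbits:

- The 1, 45 and 54 are neutral, and $10=J_2\,54$.
- With $\Lambda_\pm=(2,1,1,1,\pm1)$, one has $16=J_1\Lambda_+$ and $\overline{16}=J_{-1}\Lambda_-$.
- The 120 is $J_2\,(2,1,1,0,0)$.
- The 144 has odd $a$, so (3.13) forces odd $n$. Its weight is then at least $\frac{85}{88}+\frac18>1$, and it is massive.

A left-moving state of $b^y_\lambda$ is an SO(8)$_5$ primary in the sector $y$. If its weight there is $\Delta$, its coset weight is $\Delta-h_\lambda\ge0$. The mass condition for the representation $r$ is

$$\Delta+\frac{w^2}{2}=E\equiv1-h_r-d_l+h_\lambda.\tag{4.2}$$

It has no solution if $h_r+d_l>1$.

By (3.12), I may replace $\lambda$ by any member of its orbit. If that member has class $\kappa$, then $y=x+\kappa\kappa\kappa\kappa\kappa$. The currents act as

$$J_v\lambda=(5-\lambda_1,\lambda_2,\lambda_3,-\lambda_4),\qquad J_s\lambda=(\tfrac52-\lambda_4,\tfrac52-\lambda_3,\tfrac52-\lambda_2,\tfrac52-\lambda_1).$$

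My conventions are $8_s=(\frac12,\frac12,\frac12,\frac12)$, $35_s=(1,1,1,1)$, $160_v=(2,1,0,0)$, $224_\pm=(2,1,1,\pm1)$ and $350=(2,1,1,0)$. Table 1 lists all solutions of (4.1) with total charge one in the relevant orbits.

**Table 1.** Chiral primaries with $Q=1$. A dash means $h_r+d_l>1$. For the $\overline{16}$, reverse the sign of $\lambda_4$ in the rows for the 16, which exchanges $s$ and $c$.

| $r$ | $t$ | $l$ | $\lambda$ | orbit member used | its $h_\lambda$ | $E$ |
|---|---|---|---|---|---|---|
| 1 | 3 | 8 | (1,0,0,0) | $8_v$ | 7/22 | 1/2 |
| | 2 | 5 | (1,1,0,0) | 28 | 12/22 | 1 |
| | 1 | 2 | (1,1,1,0) | $56_v$ | 15/22 | 3/2 |
| 54 | −6 | 3 | (0,0,0,0) | 1 | 0 | 0 |
| | 3, 2, 1 | 8, 5, 2 | | | | – |
| 10 | −6 | 3 | (0,0,0,0) | 1 | 0 | 1/2 |
| | 2 | 5 | (3,1,0,0) | $160_v$ | 21/22 | 1 |
| | 1 | 2 | (3,1,1,0) | 350 | 24/22 | 3/2 |
| | 3 | 8 | | | | – |
| 45 | 5 | 3 | (1,0,0,0) | $8_v$ | 7/22 | 1/2 |
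| | 4 | 0 | (2,0,0,0) | $35_v$ | 16/22 | 1 |
| | 1 | 2 | (2,2,1,0) | (2,2,1,0) | 31/22 | 3/2 |
| | 2 | 5 | | | | – |
| 16 | 4 | 0 | (3,1,1,1) | $224_-$ | 25/22 | 13/8 |
| | −6 | 3 | (1,1,1,−1) | $35_c$ | 16/22 | 9/8 |
| | −1 | 7 | (3,2,2,−2) | $8_s$ | 7/22 | 5/8 |
| | −2, −3 | 4, 1 | | | | – |
| 120 | 4 | 0 | (3,1,0,0) | $160_v$ | 21/22 | 1 |
| | 1, −3, −6 | 2, 1, 3 | | | | – |

No row lies in the vacuum block $R_{000}$, where $\Lambda$, $\lambda$ and $l$ are all trivial. This has two consequences. There is no second gravitino, so the supersymmetry is exactly N=1. Also, descendants in the SO(10), SO(2) or parafermion factors add at least one unit to a positive weight, so they give no massless matter.

### Left-moving partners

Only $\Delta\leq\frac32$ is needed. I name a word by its nonzero letters, regardless of their positions. The lowest states of $y$ have $\Delta=\frac12\mathrm{wt}(y)$ and form the tensor product of the $8_{y_i}$. The SO(8)$_5$ primaries in the required classes are:

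| $\Delta$ | $y$ | primaries |
|---|---|---|
| 0 | 0 | 1 |
| 1/2 | $\kappa$ | $8_\kappa$ |
| 1 | 0 | $4\times28$ |
| 1 | $\kappa\kappa$ | $1+28+35_\kappa$ |
| 1 | $sc$ | $8_v+56_v$ |
| 3/2 | $v$ | $4\times8_v+4\times56_v+3\times160_v$ |
| 3/2 | $vvv$ | $3\times8_v+56_v+112_v+2\times160_v$ |
| 3/2 | $vss$ | $2\times8_v+2\times56_v+160_v+224_+$ |
| 3/2 | $vcc$ | $2\times8_v+2\times56_v+160_v+224_-$ |
| 3/2 | $vsc$ | $1+2\times28+35_v+35_s+35_c+350$ |

Two entries involve excited states. For $y=0$, one of the five 28's is the SO(8)$_5$ current itself. For $y=v$, the states at $\Delta=\frac32$ are $8_v+56_v+4\,(8_v\otimes28)$, and one copy of $8_v\otimes28=8_v+56_v+160_v$ is a descendant.

Now match this list against Table 1, counting each match $\mu_l$ times.

- **54.** The vacuum $y=0$ matches, with $\mu_3=2$.
- **45.** The $8_v$ requires $y=v$, so $x=vvvv$, with $\mu_3=2$. The $35_v$ requires $x=vv$. The weight $(2,2,1,0)$ does not occur.
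- **16.** Here $w=\pm\frac12$, so $\Delta=\frac32,1,\frac12$ in the three rows. They require $y=vcc$, $cc$ and $s$ respectively. Thus $x=ssvv$, $cc$ and $ssss$, with multiplicities 1, 2 and 1.
- **10 and 120.** The $160_v$ does not occur for $\Delta\le1$, so there is no 120. The 10's come from $y=0$ with $w=\pm1$, and from $y=vsc$ with $w=0$.
- **Singlets.** The $8_v$, 28 and $56_v$ are counted with $\mu_l=2$, 3 and 1. The only match with $w\ne0$ is the $56_v$ in $y=sc$, for which $x=vvvsc$.

The result is Table 2. In particular, every vacuum in this family has exactly two 54's.

**Table 2.** Massless chiral multiplets contributed by each element of $\mathcal C$. Subscripts give $w$, and $n=\pm1$ in the last four rows. Other elements contribute nothing.

| $(x;n,a)$ | multiplets |
|---|---|
| $(0;0,0)$ | $2\times\mathbf{54}_0+12\times\mathbf 1_0$ |
| $(0;2,2)$ | $2\times\mathbf{10}_{1}+2\times\mathbf{10}_{-1}$ |
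| $(vv;0,0)$ | $\mathbf{45}_0+4\times\mathbf 1_0$ |
| $(vvvv;0,0)$ | $2\times\mathbf{45}_0+6\times\mathbf 1_0$ |
| $(ss\text{ or }cc;0,0)$ | $3\times\mathbf 1_0$ |
| $(ssvv\text{ or }ccvv;0,0)$ | $2\times\mathbf 1_0$ |
| $(vsc;0,2)$ | $\mathbf{10}_0$ |
| $(vvvsc;2,0)$ | $\mathbf 1_1+\mathbf 1_{-1}$ |
| $(ssvv\text{ or }ssss;n,1)$ | $\mathbf{16}_{n/2}$ |
| $(cc;n,1)$ | $2\times\mathbf{16}_{n/2}$ |
| $(ccvv\text{ or }cccc;n,-1)$ | $\overline{\mathbf{16}}_{n/2}$ |
| $(ss;n,-1)$ | $2\times\overline{\mathbf{16}}_{n/2}$ |

Gauge bosons are the weight-one states of $L_{000}$. Every $J_a$ with $a\neq0$ has $h\geq\frac32$, so SO(10)$_3$ is never enlarged. The other currents are the U(1)$_w$ current and one SO(8) singlet for each element $(\kappa\kappa;0,0)$ of $\mathcal C$. That singlet rotates the $8_\kappa$ fermions of the two blocks into each other. The resulting flavor groups have level 8.

### Model I

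Let $C_{\rm I}\subset M$ consist of the 16 words

$$\{000,\,vv0,\,v0v,\,0vv\}\times\{00,\,ss\}\ \ \cup\ \ \{sss,\,ccs,\,csc,\,scc\}\times\{s0,\,0s\}.\tag{4.3}$$

This is the group generated by $vv000$, $0vv00$, $000ss$ and $ssss0$. All its words have even weight. Since $q_L(0;a,a)=2a^2$, the group

$$\mathcal C_{\rm I}=\{(x;a,a):\ x\in C_{\rm I},\ a\in\mathbb Z_4\}$$

is self-dual.

The nonzero words comprise three of type $vv$, one $ss$, three $ssvv$, two $ssss$ and six $sscc$. The $vv$ words generate an SO(3) acting on the first three blocks. The $ss$ word generates an SO(2) acting on the last two. Under SO(10)$_3\times$SO(3)$\times$SO(2)$\times$U(1)$_w$, Table 2 gives

$$
\begin{aligned}
&(\mathbf{16},3,1)_{1/2}+(\mathbf{16},1,2)_{1/2}+2\,(\overline{\mathbf{16}},1,1)_{-1/2}\\
&\quad+(\mathbf{45},3,1)_0+2\,(\mathbf{54},1,1)_0+2\,(\mathbf{10},1,1)_{1}+2\,(\mathbf{10},1,1)_{-1},
\end{aligned}\tag{4.4}
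$$

together with 33 SO(10) singlets of charge $w=0$. The net number of generations is $3+2-2=3$.

The adjoints form an SO(3) triplet. In free-field models at level three, adjoints must be neutral under all other gauge symmetries [10].

Green–Schwarz anomaly cancellation gives an independent check. It requires [20]

$$\frac1{24}\mathrm{Tr}\,w=\frac1{k_G}\mathrm{Tr}\,(w\,T_G)\tag{4.5}$$

for every factor $G$, where the index $T_G$ equals 1 for a vector. For (4.4) the left side is $24/24$. The right side is $3/3$ for SO(10), and $8/8$ for both SO(3) and SO(2).

The U(1)$_w$ is anomalous, so a Fayet–Iliopoulos term appears at one loop [21]. Model I has no SO(10) singlet with $w\neq0$, and cancelling this term would break SO(10). The second model removes this difficulty.

### Model II

Let $C$ be generated by $vv000$, $v0vvv$ and $00cc0$. Define $e=00c0c$, $e'=00ss0$ and $f=e+e'$. The four cosets are:

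| coset | words |
|---|---|
| $C$ | 00000, vv000, v0vvv, 0vvvv, 00cc0, vvcc0, v0ssv, 0vssv |
| $e+C$ | 00c0c, vvc0c, v0svs, 0vsvs, 000cc, vv0cc, v0vss, 0vvss |
| $e'+C$ | 00ss0, vvss0, v0ccv, 0vccv, 00vv0, vvvv0, v000v, 0v00v |
| $f+C$ | 00vsc, vvvsc, v00cs, 0v0cs, 00svc, vvsvc, v0c0s, 0vc0s |

Let $\mathcal C_{\rm II}$ be generated by $(C;0,0)$, $(e;1,1)$ and $(e';-1,1)$. Its 64 elements have

$$
(n,a)=\begin{cases}(0,0),\ (2,2)&\text{on } C,\\ (1,1),\ (-1,-1)&\text{on } e+C,\\ (-1,1),\ (1,-1)&\text{on } e'+C,\\ (2,0),\ (0,2)&\text{on } f+C.\end{cases}\tag{4.6}
$$

The first three cosets have even weight and the last has odd weight. So $q_L$ is an integer throughout, and $\mathcal C_{\rm II}$ is self-dual.

The gauge group is SO(10)$_3\times$SO(2)$\times$SO(2)$'\times$U(1)$_w$. The two SO(2)'s come from $vv000$ and $00cc0$. Table 2 gives

| coset | multiplets |
|---|---|
| $C$ | $2\times\mathbf{54}_0+5\times\mathbf{45}_0+2\times\mathbf{10}_{1}+2\times\mathbf{10}_{-1}+37\times\mathbf 1_0$ |
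| $e+C$ | $8\times\mathbf{16}_{1/2}+2\times\overline{\mathbf{16}}_{-1/2}$ |
| $e'+C$ | $\mathbf{16}_{-1/2}+4\times\overline{\mathbf{16}}_{1/2}$ |
| $f+C$ | $6\times\mathbf{10}_0+2\times\mathbf 1_{1}+2\times\mathbf 1_{-1}$ |

The net number of generations is $9-6=3$.

For the anomaly check, $\mathrm{Tr}\,w=72$, so the left side of (4.5) is 3. SO(10) gives $9/3$. Three spinor multiplets with $w=\frac12$ are doublets of the first SO(2). They come from the word pairs (v0svs, 0vsvs), (v0vss, 0vvss) and (v0ccv, 0vccv), and they give $24/8$.

It remains to cancel the Fayet–Iliopoulos term. The two singlets with $w=-1$ come from the sectors $y=000cs$ and $y=00c0s$. They form a doublet $\phi$ of SO(2)$'$ and are neutral under the other SO(2). Give its two charge eigenstates equal expectation values. The SO(2)$'$ D-term then vanishes, and the common value can be chosen to cancel the U(1)$_w$ D-term.

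To all orders in perturbation theory, the superpotential conserves $w$. It therefore has no term in $\phi$ alone. A nonzero F-term would require a coupling $\phi^pX$, where $X$ is an SO(10) singlet with $w=p$. The spectrum allows only $p=1$. That would be a mass term, and it is absent because both fields are massless. The direction is thus F-flat to all orders.

All 45's and 54's have $w=0$, so no power of $\phi$ can multiply a bilinear in them. They remain massless. Some 10's and some $16+\overline{16}$ pairs may become heavy, which does not change the net number of generations. The shifted vacuum is therefore supersymmetric, with unbroken SO(10), three net generations, five massless 45's and two massless 54's.

These models show that the Higgs content sought in ref. [3] is compatible with three generations in string theory. I do not claim that they are realistic. I have not computed their Yukawa couplings or Higgs self-couplings, so doublet–triplet splitting and fermion masses remain open. Neither model has a hidden sector that could break supersymmetry.
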